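# A closed equation for the weak noise theory of the Kardar-Parisi-Zhang equation with general initial condition, and its solution for a droplet on a flat substrate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the short time large deviations of the one-dimensional Kardar-Parisi-Zhang (KPZ) equation for a general deterministic initial condition. A non-local conservation law eliminates time from the weak noise theory. What remains is one quadratic integral equation, in which the initial condition appears explicitly. It determines the rate function for all heights below the typical one, the scattering data there, and the exact threshold of the attractive regime. For a droplet of any weight on a flat substrate we solve it in closed form, for all heights. The known droplet and flat rate functions are the two endpoints of this family. The soliton content is proved, with no analytic continuation and no assumption on the poles.

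---

Rare fluctuations of weakly noisy systems are dominated by an optimal history. This is the basis of the macroscopic fluctuation theory of lattice gases [1] and of the weak noise theory (WNT) of the KPZ equation [2,3]. The optimal history solves non-linear equations with data at both ends of the time interval. Such problems are hard even when the equations are integrable, because the scattering data cannot be read off at either end.

The integrability of the WNT was noted in [4]. Krajenbrink and Le Doussal [5] used it to solve the droplet initial condition (IC), recovering the rate function of [6]. For a general even IC they expressed the answer through an unknown amplitude $b(k)$, and left its relation to the IC open. They later solved the flat and Brownian cases [7], in agreement with [8] for the flat IC. That work uses a conjectured formula for the scattering phase, and both works reach the upper tail by analytic continuation. Lin and Tsai proved the large deviation principle [9]. Tsai [10] justified the inverse scattering formulas for rapidly decaying IC, and proved the droplet rate function under an assumption on the poles at large heights. We know of no other deterministic IC on the line with an explicit rate function.

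In this Letter we obtain two results. The first is a closed equation valid for a general IC. The second is its explicit solution for $Q_0=c_0+c_1\delta$. The main steps are given in the text, and the proofs are completed in the Supplementary Material.

We write the KPZ equation as
$$\partial_\tau h=\partial_y^2h+(\partial_yh)^2+\sqrt2\,\eta ,\qquad e^{h(y,0)}=T^{-1/2}Q_0(y/\sqrt T),\tag{1}$$
with $\eta$ a standard white noise. Throughout, $Q_0$ is a non-zero, non-negative measure, made of finitely many point masses and a density bounded by $Ce^{C|x|}$. For $H=h(0,T)+\frac12\log T$, $T\to0$ and $z\ge0$,
$$\mathrm{Prob}(H)\sim e^{-\Phi(H)/\sqrt T},\qquad \overline{e^{-ze^H/\sqrt T}}\sim e^{-\Psi(z)/\sqrt T}.\tag{2}$$

We now use the rescaled time $t\in[0,1]$ and rescaled space. For $w\in L^2([0,1]\times\mathbb R)$, let $G(x,y)$ propagate $\partial_t=\partial_x^2+w$ from $(y,0)$ to $(x,1)$. Set $Z[w]=\int G(0,y)Q_0(dy)$. Then (Sec. S-A)
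$$\Phi(H)=\min_{Z[w]=e^H}\tfrac14\|w\|^2,\qquad \Psi(z)=\min_w\big(\tfrac14\|w\|^2+zZ[w]\big).\tag{3}$$
For $w=0$, $G(x,y)=p(x-y)$ with $p(x)=e^{-x^2/4}/\sqrt{4\pi}$. The typical height is therefore $\hat H_0=\log m_0$, where $m_0=\int p\,dQ_0$.

The critical points of (3) are $w=2gPQ$ with $g=-z$, where $P,Q$ solve the $\{P,Q\}$ system
$$\partial_tQ=\partial_x^2Q+2gPQ^2,\quad -\partial_tP=\partial_x^2P+2gP^2Q,\quad Q(\cdot,0)=Q_0,\quad P(\cdot,1)=\delta .\tag{4}$$
By a *solution* we mean such a critical point, for any real $z$, optimal or not.

*The closed equation.* Fix a solution. Let $q$ and $\tilde q$ solve the linear equations $\partial_tq=\partial_x^2q+wq$ and $-\partial_t\tilde q=\partial_x^2\tilde q+w\tilde q$. Then
$$\int\tilde q\,\partial_xq\,dx-\frac z2\iint \mathrm{sgn}(x-x')\,(\tilde qQ)(x)\,(Pq)(x')\,dx\,dx'\tag{5}$$
does not depend on time (Sec. S-B). Equating its values at $t=0$ and $t=1$ gives
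$$(\partial_x+\partial_y)G(x,y)=\frac z2\,G(0,y)\int\big[\mathrm{sgn}\,x+\mathrm{sgn}(y-y')\big]G(x,y')\,Q_0(dy').\tag{6}$$

Far along a diagonal, $G$ tends to the heat kernel. Integrating (6) along diagonals, we find that $R(x,y)=G(x,y)/p(x-y)$ obeys, for $x\ge0$,
$$R=1-z\,\mathcal B(R,R),\tag{7}$$
$$\mathcal B(R,R')(x,y)=\int Q_0(dy')\,p(y')\int_{\max(0,y'-y)}^\infty\!dr\;e^{-\frac12(x+r)(y+r-y')}\,R(0,y+r)\,R'(x+r,y').\tag{8}$$
The region $x\le0$ follows by reflecting $Q_0$.

Equation (7) contains neither time nor unknown scattering data. For the droplet it is of the Ambartsumian-Chandrasekhar type [11], and is a counterpart of the non-linear integral equation of [5]. Closed equations for optimal profiles are also known in single-file diffusion, for special initial states [12].

*General initial condition.* Define the positive functions and numbers
$$R_0=1,\qquad R_{n+1}=\sum_{j=0}^n\mathcal B(R_j,R_{n-j}),\qquad m_n=\int Q_0(dy)\,p(y)R_n(0,y).\tag{9}$$
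Let $g_c$ be the radius of convergence of $\sum_n m_ng^n$.

**Result 1.** *For every $Q_0$ as above:*

*(i) Every solution of (4) gives a bounded positive solution of (7).*

*(ii) For $z\ge0$ the solution of (4) is unique and analytic in $z$, and for all such $z$*
$$R=\lim_{\epsilon\downarrow0}\sum_{n\ge0}\frac{(-z)^nR_n}{\Gamma(1+\epsilon n)},\qquad \Psi'(z)=\lim_{\epsilon\downarrow0}\sum_{n\ge0}\frac{(-z)^nm_n}{\Gamma(1+\epsilon n)}.\tag{10}$$
*The relations $e^H=\Psi'(z)$ and $\Phi=\Psi-z\Psi'$ give $\Phi$ on all of $H\le\hat H_0$.*

*(iii) One has $g_c\ge1/(\sqrt{8\pi}\,m_0)$. System (4) has a solution for every $0<g<g_c$, and none for $g>g_c$. For $0<g<g_c$, the series $\sum_ng^nR_n$ is the smallest positive solution of (7). It is the optimal one when $H-\hat H_0>0$ is small.*

The uniqueness in (ii) is the convexity argument familiar from mean field games [13]. Since $R$ gives $Q(x,1)=\int G(x,y)Q_0(dy)$, it also gives the missing amplitude. For rapidly decaying $Q_0$, the scattering relations of [5] read
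$$b(k)=\frac{e^{k^2}}z\Big[\Big(1+z\int_{-\infty}^0Q(x,1)e^{-ikx}dx\Big)\Big(1+z\int_0^{\infty}Q(x,1)e^{-ikx}dx\Big)-1\Big].\tag{11}$$

*Droplet on a flat substrate.* Now take $Q_0=c_0+c_1\delta$, with $c_0>0$ and $c_1\ge0$. Define
$$D_z(k)=1+c_1z\,e^{-k^2}+\frac{c_0^2z^2}{k^2}e^{-2k^2},\qquad I(z)=\int_{\mathbb R}\frac{dk}{2\pi}\log D_z(k),\qquad \Psi_0(z)=\int_0^z\frac{I(z')}{z'}dz',\tag{12}$$
$$g(\kappa)=\frac{2\kappa\,e^{-\kappa^2}}{c_1\kappa+\sqrt{4c_0^2+c_1^2\kappa^2}},\qquad\kappa>0 .\tag{13}$$
Since $c_1g(\kappa)<1$, the function $D_z$ is positive for $z=-g(\kappa)$ as well as for $z>0$.

**Result 2.** *For $Q_0=c_0+c_1\delta$, one has $\Psi=\Psi_0$ on $z\ge0$, and $g_c=\max_\kappa g(\kappa)$. The rate function is as follows.*

*For $H<\hat H_0$ there is a unique $z>0$ with $e^H=I(z)/z$, and*
$$\Phi(H)=\Psi_0(z)-I(z).\tag{14}$$

*For $H>\hat H_0$ there is a unique $\kappa>0$ with $e^H=(2\kappa-I(-g))/g$, where $g=g(\kappa)$, and*
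$$\Phi(H)=\Psi_0(-g)-I(-g)+\frac43\kappa^3+\frac{2c_1\kappa^2}{2c_0+\sqrt{4c_0^2+c_1^2\kappa^2}} .\tag{15}$$

*Every optimal history is even in $x$. The optimal final profile is unique and is given, for $\mathrm{Re}\,s>0$, by*
$$a(s):=1+z\int_0^\infty e^{-sx}Q(x,1)\,dx=\frac{s-\kappa}{s+\kappa}\,\exp\Big(\int_{\mathbb R}\frac{dk}{2\pi}\,\frac{s\log D_z(k)}{s^2+k^2}\Big).\tag{16}$$
*Here $\kappa=0$ for $H<\hat H_0$, and $z=-g(\kappa)$ for $H>\hat H_0$.*

The mechanism is the following. Put $\alpha=c_1z$, $\beta=c_0z$ and $E=e^{s^2}$. A Laplace transform in $x$ turns (6) into a linear system of Zakharov-Shabat type in $y$. Let $(u,v)$ be its Jost solution at $y=0^-$, and let a bar denote $s\to-s$. Parity gives one bilinear identity. The flatness of $Q_0$ on $y<0$ gives a second, through the Schrödinger symmetry used for the flat IC in [7]:
$$Y:=u\bar v+\bar uv+\alpha v\bar v=E,\qquad X:=u\bar u+\frac\beta s(v\bar u-\bar vu)=1 .\tag{17}$$

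The point mass destroys that symmetry on the full line. Nevertheless $a(s)$ is a quadratic form in $(u,v)$, and $a(s)a(-s)=X^2+\alpha XY-\beta^2Y^2/s^2$ identically (Sec. S-D). We are left with the scalar Wiener-Hopf problem
$$a(s)\,a(-s)=1+\alpha E-\beta^2E^2/s^2 .\tag{18}$$
In the notation of [5], $D_z=1+zb(k)e^{-k^2}$, so that
$$b(k)=c_1+zc_0^2\,e^{-k^2}/k^2 .\tag{19}$$

It remains to locate the zeros of $a$ in the right half plane, that is, the solitons. There are none for $z>0$. For $z<0$ the positivity of $Q(x,1)$ forces exactly one, at a point $\kappa$ with $g=g(\kappa)$ (Sec. S-E). This yields (16), and its large $s$ expansion yields $ze^H=I(z)-2\kappa$.

The Taylor series of $\Psi$ is also explicit (Sec. S-F). With $n=j+l$,
$$\Psi(z)=\frac1{2\sqrt\pi}\sum_{j,l\ge0,\ n\ge1}(-1)^{n-1}\,\Gamma\!\Big(j+\frac l2\Big)\,n^{\frac{l-3}2}\,\frac{(c_1z)^j(2c_0z)^l}{j!\,l!}.\tag{20}$$
By linearity of the stochastic heat equation, $\Psi$ is the joint generating function of the droplet and flat partition functions in the same noise.

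For $c_1=0$, Eqs. (14) and (15) are the flat formulas of [7], which are thus proved. As $c_0\to0$ they tend to the droplet formulas of [5,6], with $\kappa=O(c_0)$ giving the first attractive branch and fixed $\kappa$ the second.

A weak substrate changes the lower tail sharply. For $c_1=1$, $c_0=e^{-M}$ and $\mu>0$ (Sec. S-G),
$$\lim_{M\to\infty}\frac{\Phi(-\mu M)}{M^{5/2}}=\frac4{15\pi}\Big[\mu^{5/2}+(\mu-2)_+^{5/2}\Big].\tag{21}$$
The substrate is invisible for $\mu<2$. The third derivative is singular at $\mu=2$, and beyond this point the amplitude of the tail crosses over to twice its droplet value.

In conclusion, the WNT with a general IC reduces to the single equation (7), and this equation is explicitly solvable on a family joining the droplet and flat geometries. Two points are not settled here. For a general $Q_0$, far in the upper tail, we have not determined which positive solution of (7) is optimal. We have also not rederived, for the new family, the Fredholm representation [5,7] of the fields at intermediate times. None of the results above relies on it.

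---

## Supplementary Material

### S-A. The propagator and the variational problem

Let $p_t$ be the heat kernel, with $p=p_1$. The propagator $G_{tt'}$ from time $t'$ to time $t$ is defined by its Dyson series. The $n$-th term is the scalar product of $w^{\otimes n}$ with a kernel $k_n\ge0$, a product of $n+1$ heat kernels at ordered times. Using $p_t^2=(8\pi t)^{-1/2}p_{t/2}$ one finds
$$\|k_n\|^2=p_{t-t'}(x-y)^2\,\frac{\sqrt\pi\,((t-t')/8)^{n/2}}{\Gamma(\frac{n+1}2)} .\tag{S1}$$
We use the following consequences of (S1) and of the Feynman-Kac formula.

**(a)** $0<G_{tt'}(x,y)\le Cp_{t-t'}(x-y)$, where $C$ depends only on $\|w\|$. The map $w\mapsto R$ is entire from $L^2$ to the bounded continuous functions. The functional $Z$ is entire, with non-negative Taylor kernels.

**(b)** $G(x,y)$ and $Z$ are continuous along weakly convergent sequences of $w$. Spatial translates of $w$ tend weakly to zero, so $G(x+r,y+r)\to p(x-y)$ as $r\to\pm\infty$.

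**(c)** $Z$ is increasing and convex. Its gradient is $\nabla Z=PQ>0$, where $Q(x,t)=\int G_{t0}(x,y)Q_0(dy)$ and $P(x,t)=G_{1t}(0,x)$.

Proposition 1.7(b) of [9] is the large deviation principle for the stochastic heat equation started from $\delta$. It holds in the supremum norm with any exponential weight in space, and in our units its cost is $\frac14\|w\|^2$ at speed $T^{-1/2}$. By time reversal, $e^H$ has the law of the integral of that solution against $Q_0$. This integral is continuous in a suitable weighted norm. The contraction principle and Varadhan's lemma then give (2) and (3).

The functional $Z$ takes every positive value, as one sees with $w=\lambda\mathbf 1_{|x|<L}$ for large $L$. By (b) the minima in (3) are attained. Since $\nabla Z\ne0$, each constrained minimizer satisfies $w=-2z\nabla Z$ for some real $z$. By (c), $z>0$ if $H<\hat H_0$, and $z<0$ if $H>\hat H_0$.

### S-B. Conservation law and derivation of the closed equation

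Take $q(\cdot,0)=f_0$ and $\tilde q(\cdot,1)=f_1$, both smooth with compact support. On compact subintervals of $0<t<1$, the field $w=-2zPQ$ is bounded by (a). Iterating Duhamel's formula, as in Theorem 2.1 of [10], shows that all fields are smooth there. The field $Q$ and its derivatives grow at most exponentially, while $P,q,\tilde q$ and their derivatives decay like Gaussians. We may therefore integrate by parts.

First,
$$\frac d{dt}\int\tilde q\,q_x=\int\tilde qq\,w_x=2z\int PQ\,(\tilde qq)_x .\tag{S2}$$
Next, $\partial_t(Pq)=\partial_x(Pq_x-P_xq)$ and $\partial_t(\tilde qQ)=\partial_x(\tilde qQ_x-\tilde q_xQ)$. Hence $\mathcal M=\frac12\iint\mathrm{sgn}(x-x')(\tilde qQ)(x)(Pq)(x')$ satisfies
$$\frac{d\mathcal M}{dt}=\int\big[\tilde qQ(Pq_x-P_xq)-Pq(\tilde qQ_x-\tilde q_xQ)\big]=\int\big[PQ(\tilde qq)_x-\tilde qq(PQ)_x\big]=2\int PQ\,(\tilde qq)_x .\tag{S3}$$
Thus (5) is conserved.

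We now let $t$ tend to the endpoints. By (a), $q$ and $\tilde q$ are bounded, so $wq$ and $w\tilde q$ belong to $L^2$. It follows that $q,\tilde q\in C([0,1];H^1)$. Therefore $\int\tilde qq_x$ tends to $\langle\partial_xG,f_1\otimes f_0\rangle$ at $t=1$, and to $-\langle\partial_yG,f_1\otimes f_0\rangle$ at $t=0$.

The measures $\tilde qQ\,dx$ and $Pq\,dx$ converge weakly at both ends, with uniformly Gaussian tails. At each end one of the two limits has a density, so the jump of the sign function carries no mass. This gives
$$\mathcal M(1)=\tfrac12\iint f_1(x)f_0(y)\,G(0,y)\,\mathrm{sgn}(x)\int G(x,y')Q_0(dy'),$$
$$\mathcal M(0)=\tfrac12\iint f_1(x)f_0(y)\,G(0,y)\int\mathrm{sgn}(y'-y)\,G(x,y')Q_0(dy').$$
This proves (6) in the sense of distributions.

For $x>0$, integrate (6) along the diagonal and use (b):
$$G(x,y)=p(x-y)-z\int_0^\infty dr\,G(0,y+r)\int_{y'<y+r}G(x+r,y')\,Q_0(dy').\tag{S4}$$
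Both sides are continuous, so (S4) holds for all $x\ge0$ and all $y$. Finally,
$$p(y+r)\,p(x+r-y')=p(x-y)\,p(y')\,e^{-\frac12(x+r)(y+r-y')},$$
which turns (S4) into (7). This proves Result 1(i).

### S-C. General initial condition

**Repulsive regime.** For $z\ge0$, the functional $\frac14\|w\|^2+zZ$ is strictly convex and coercive. It has a single critical point $w_z$. The linearization of $w+2z\nabla Z=0$ is $1+2z\nabla^2Z\ge1$. The analytic implicit function theorem then shows that $w_z$, and hence $R$, is real analytic on an interval $(-\delta_0,\infty)$.

By (7), the Taylor coefficients of $R$ at $z=0$ are $(-1)^nR_n$. Also $\Psi'(z)=Z[w_z]=\int Q_0(dy)p(y)R(0,y)$. Mittag-Leffler's theorem [14] states that if $f=\sum f_nz^n$ continues holomorphically to a neighbourhood of $[0,z]$, then $f(z)=\lim_{\epsilon\downarrow0}\sum f_nz^n/\Gamma(1+\epsilon n)$. This gives (10).

By Sec. S-A, every minimizer with $H<\hat H_0$ is some $w_z$. That $z$ is unique, because
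$$\partial_zZ[w_z]=-2\langle\nabla Z,(1+2z\nabla^2Z)^{-1}\nabla Z\rangle<0 .$$
This proves (ii).

**Attractive regime.** In (8), both factors in the exponent are at least the distance from $r$ to the lower limit of integration. Hence $\|\mathcal B(R,R')\|_\infty\le m_0\sqrt{\pi/2}\,\|R\|_\infty\|R'\|_\infty$. The Catalan bound then gives $\|R_n\|_\infty\le(\sqrt{8\pi}\,m_0)^n$, and with it the lower bound on $g_c$.

For $g>0$, iterating (7) shows that any positive solution dominates all partial sums of $\sum g^nR_n$. If (4) has a solution at coupling $g$, then $\sum m_ng^n\le Z<\infty$, and so $g\le g_c$.

Conversely, write the solution of $w=2g\nabla Z[w]$ near $g=0$ as $\sum g^nw_n$. By (a), all $w_n\ge0$. The identity $\frac d{dg}\frac14\|w\|^2=g\,\frac{dZ}{dg}$ gives the equality of power series
$$\frac14\sum_{j,l}g^{j+l}\langle w_j,w_l\rangle=\sum_n\frac n{n+1}m_ng^{n+1}.$$
All terms are non-negative. For $g<g_c$, monotone convergence shows that $w=\sum g^nw_n$ lies in $L^2$, solves $w=2g\nabla Z[w]$, and has $R=\sum g^nR_n$.

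As $H\downarrow\hat H_0$ one has $\Phi\to0$. Any minimizer is then small, and so is $g=\|w\|/(2\|\nabla Z\|)$. By local uniqueness it is the solution just constructed. This proves (iii).

### S-D. Scattering problem for the droplet on a flat substrate

From now on $Q_0=c_0+c_1\delta$.

**Parity.** For $z\ge0$, $w_z$ is even by uniqueness. For $H>\hat H_0$ we use rearrangement, as was done for the droplet in [15].

Let $w\ge0$ be a minimizer, and let $w^*$ be its symmetric decreasing rearrangement in $x$ at each time. By the Brascamp-Lieb-Luttinger inequality [16], no Dyson term of $Z$ decreases under $w\to w^*$. The first order term is $\iint w\,p_{1-t}\,(c_0+c_1p_t)$. Its weight is strictly decreasing in $|x|$, so this term increases strictly unless $w=w^*$ [16]. If it increased strictly, some $\lambda w^*$ with $\lambda<1$ would meet the constraint at lower cost. Hence $w=w^*$.

**The linear system.** Consider any even solution. Then $f(y)=G(0,y)$ is even. Define, for all complex $s$,
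$$\psi(y,s)=\int_0^\infty e^{-sx}G(x,y)\,dx,\qquad\phi(y,s)=1+z\int_{y'<y}\psi(y',s)\,Q_0(dy').$$
The Laplace transform of (6) on $x>0$ reads
$$\psi'=-s\psi+f\phi,\qquad\phi'=\beta\psi\quad(y\ne0).\tag{S5}$$
At $y=0$, $\psi$ is continuous and $\phi$ jumps by $\alpha\psi(0)$. We set $u=\phi(0^-,s)$ and $v=\psi(0,s)$.

By (a), $(\psi,\phi)\to(0,1)$ with Gaussian speed as $y\to-\infty$. By (a) and (b), $e^{sy}\psi\to\int p(x)e^{-sx}dx=E$ as $y\to+\infty$. For $\mathrm{Re}\,s>0$, Fubini's theorem gives $\phi(+\infty,s)=a(s)$.

**First identity.** Since $f$ is even, $(-\psi(-y,-s),\phi(-y,-s))$ also solves (S5). The Wronskian
$$W=\psi(y,s)\,\phi(-y,-s)+\psi(-y,-s)\,\phi(y,s)$$
obeys $W'=-sW$ on $y>0$. At $+\infty$ one has $e^{sy}W\to E$. At $0^+$ one has $W=v\bar u+\bar v(u+\alpha v)$. Thus $Y=E$.

**Second identity.** Let $(\psi_1,\phi_1)$ solve (S5) with parameter $s$, and $(\psi_2,\phi_2)$ with parameter $-s$. Direct differentiation shows that
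$$s\,\phi_1\phi_2+\beta(\psi_1\phi_2-\psi_2\phi_1)\tag{S6}$$
is constant on each half line. We take $(\psi,\phi)(y,s)$ as the first solution, and apply this twice.

On $y<0$, take $(\psi,\phi)(y,-s)$ as the second solution. Comparing $-\infty$ with $0^-$ gives $X=1$.

On $y>0$, with $\mathrm{Re}\,s>0$, take $(-\psi(-y,s),\phi(-y,s))$ as the second solution. Comparing $0^+$ with $+\infty$ gives
$$a(s)=u^2+(\alpha+2\nu)uv+\alpha\nu v^2,\qquad\nu=\beta/s .\tag{S7}$$
Since $u$ and $v$ are entire, this continues $a$ to all $s\neq0$.

**Factorization.** Let $\theta$ be either root of $\theta^2-\alpha\theta-\nu^2=0$. Comparing coefficients,
$$\alpha\theta\,(X+\theta Y)=\big[(\theta+\nu)\bar u+\alpha\theta\bar v\big]\big[(\theta-\nu)u+\alpha\theta v\big].$$
Multiply this identity over the two roots, whose sum is $\alpha$ and whose product is $-\nu^2$. The left side gives $-\alpha^2\nu^2(X^2+\alpha XY-\nu^2Y^2)$. By (S7), the two brackets give $\alpha\nu\,a(-s)$ and $-\alpha\nu\,a(s)$. Hence
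$$a(s)a(-s)=X^2+\alpha XY-\nu^2Y^2 .$$
This is a polynomial identity, so it also holds for $\alpha=0$. Together with (17) it proves (18).

### S-E. Zeros of $a(s)$ and the soliton

In (S4), the arguments $y+r$ and $x+r-y'$ of the two heat kernel bounds have a sum larger than $x+r$. Integrating (S4) against $Q_0(dy)$ therefore shows that $\varrho(x)=Q(x,1)-c_0$ is $O(e^{-x^2/16})$, uniformly for bounded $z$ and $\|w\|$. Thus
$$a(s)=1+\beta/s+z\int_0^\infty e^{-sx}\varrho(x)\,dx .$$
The function $A(s)=s\,a(s)/(s+1)$ is analytic on $\mathrm{Re}\,s\ge0$, tends to $1$ at infinity there, and has $A(0)=\beta\ne0$.

**Case $z>0$.** On the imaginary axis $|a(ik)|^2=D_z(k)>0$. The function $A$ depends continuously on $z$, uniformly in $s$. Its number of zeros in the half plane is therefore independent of $z$. For small $z$ there are none, since $\mathrm{Re}(1+\beta/s)\ge1>z\|\varrho\|_{L^1(0,\infty)}$.

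**Case $z=-g<0$.** Since $Q(x,1)>0$, the function $a(s)=1-g\int_0^\infty e^{-sx}Q(x,1)dx$ increases from $-\infty$ to $1$ on $s>0$. It has exactly one positive zero $\kappa$, which is simple. Equation (18) at $s=\kappa$ is a quadratic equation for $ge^{\kappa^2}$, and its positive root is $g=g(\kappa)$. In particular $c_1ge^{\kappa^2}<1$.

Suppose that $s$ is another zero with $\mathrm{Re}\,s\ge0$. It is not real, so the strict triangle inequality in the Laplace integral gives $\mathrm{Re}\,s<\kappa$. Then $\zeta=s^2$ has $\mathrm{Re}\,\zeta<\kappa^2$. By (18),
$$\zeta=F(\zeta),\qquad F(\zeta):=\frac{c_0^2g^2e^{2\zeta}}{1-c_1ge^{\zeta}} .$$
On $\mathrm{Re}\,\zeta\le\kappa^2$, $F$ is a power series in $e^\zeta$ with non-negative coefficients. Hence $|F(\zeta)|\le F(\mathrm{Re}\,\zeta)$ and $|F'(\zeta)|\le F'(\mathrm{Re}\,\zeta)$.

Let $\xi_1\in(0,\kappa^2]$ be the smallest real fixed point of $F$. By strict convexity, $F'<1$ to the left of $\xi_1$, and $F(\xi)\le\xi$ on $[\xi_1,\kappa^2]$. There are two possibilities.

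- If $\mathrm{Re}\,\zeta<\xi_1$, then $|\zeta-\xi_1|=|F(\zeta)-F(\xi_1)|<|\zeta-\xi_1|$, which is absurd.
- If $\xi_1\le\mathrm{Re}\,\zeta<\kappa^2$, then $|\zeta|\le F(\mathrm{Re}\,\zeta)\le\mathrm{Re}\,\zeta$. So $\zeta$ is positive and $s$ is real, a contradiction.

Thus $\kappa$ is the only zero.

**Solution of (18).** In both cases, with $\kappa=0$ for $z>0$, the function $A(s)\frac{s+\kappa}{s-\kappa}$ has a bounded analytic logarithm on the closed half plane. We apply Poisson's formula to this logarithm and use
$$\log\frac{s+1}s=\int\frac{dk}{2\pi}\,\frac{s\log(1+k^{-2})}{s^2+k^2}.$$
The result is (16). As $s\to+\infty$, $s(a-1)\to zQ(0,1)$, and so
$$zZ=I(z)-2\kappa .\tag{S8}$$
For $z>0$, this equation and Result 1(ii) prove $\Psi=\Psi_0$ and (14).

### S-F. Taylor series and rate function in the upper tail

From (13),
$$\frac{g'}g=-2\kappa+\frac1\kappa\Big(1-\frac{c_1\kappa}{\sqrt{4c_0^2+c_1^2\kappa^2}}\Big).\tag{S9}$$
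This decreases strictly from $+\infty$ to $-\infty$. So $g(\kappa)$ increases to a maximum $g_*=g(\kappa_*)$ and then decreases to zero. We show that $\mathcal Z(\kappa)=(2\kappa-I(-g))/g$ is strictly increasing.

**First branch, $\kappa\le\kappa_*$.** Let $g$ be small, and let $\kappa_1$ be the smaller root of $g(\kappa)=g$. On the strip $|\mathrm{Re}\,s|\le1$ put
$$\chi(s)=c_0gE\,(1-c_1gE)^{-1/2},\qquad N(s)=1-\chi(s)/s .$$
Then $D_{-g}=(1-c_1gE)|N|^2$ on the imaginary axis, and $\chi(\kappa_1)=\kappa_1$. The ratio
$$\frac{N(s)}{1-\kappa_1/s}=1-\frac{\chi(s)-\chi(\kappa_1)}{s-\kappa_1}$$
equals $1+O(g/(1+|s|))$ in the strip. By Cauchy's theorem, the integral of its log-modulus is the same on $\mathrm{Re}\,s=0$ and on $\mathrm{Re}\,s=1$. On these two lines, $\int\frac{dk}{2\pi}\log|1-\kappa_1/s|$ equals $\kappa_1/2$ and $-\kappa_1/2$ respectively. Therefore
$$g\mathcal Z(\kappa_1)=-\int_{\mathrm{Re}\,s=1}\frac{ds}{2\pi i}\big[\log(1-c_1gE)+2\log N\big].$$

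We expand in powers of $g$ and use Hankel's integral
$$\int_{\mathrm{Re}\,s=1}\frac{ds}{2\pi i}\,e^{ns^2}s^{-l}=\frac{n^{(l-1)/2}}{2\Gamma(\frac{l+1}2)} .$$
The duplication formula then gives, with $n=j+l$,
$$g\mathcal Z(\kappa_1)=\frac1{2\sqrt\pi}\sum_{n\ge1}\Gamma\!\Big(j+\frac l2\Big)\,n^{\frac{l-1}2}\,\frac{(c_1g)^j(2c_0g)^l}{j!\,l!},\tag{S10}$$
where the sum runs over $j,l\ge0$.

The coefficients are non-negative, and the left side is real analytic on $0<g<g_*$. By Pringsheim's theorem, a power series with non-negative coefficients is singular at its radius of convergence. So (S10) converges on all of $(0,g_*)$. Hence $\mathcal Z$ increases strictly on $(0,\kappa_*]$, starting from $m_0$.

The solution of Result 1(iii) is even, so Secs. S-D and S-E apply to it. Its $Z$ stays bounded as $g\to0$, which excludes the larger root $\kappa$ for small $g$. Thus (S10) equals $\sum m_ng^{n+1}$, and integration gives (20). We also obtain $g_c\ge g_*$. Even solutions exist only for $g\le g_*$, so $g_c=g_*$.

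As a check, (S10) gives
$$m_1=\sqrt{2/\pi}\,c_0^2+\tfrac12c_0c_1+\frac{c_1^2}{4\sqrt{2\pi}} .$$
This agrees with the direct perturbative value $2\iint p_{1-t}^2(c_0+c_1p_t)^2\,dx\,dt$.

**Second branch, $\kappa\ge\kappa_*$.** Here $0\le-g'/g<2\kappa$ by (S9). Since $c_1g<e^{-\kappa^2}$,
$$g\,\partial_gI(-g)\ge-\int\frac{dk}{2\pi}\frac{c_1ge^{-k^2}}{1-c_1ge^{-k^2}}\ge-\int\frac{dk}{2\pi}\frac1{\kappa^2+k^2}=-\frac1{2\kappa}.$$
It follows that
$$\frac{d(g\mathcal Z)}{d\kappa}=2-\frac{g'}g\,g\,\partial_gI(-g)\ge1 .$$
So $g\mathcal Z$ is positive and increasing while $g$ decreases. Hence $\mathcal Z$ increases strictly to $+\infty$.

**The rate function.** Fix $Z=e^H>m_0$. By Secs. S-D and S-E, every minimizer $w$ satisfies $Z=\mathcal Z(\kappa)$ and has coupling $g(\kappa)$. Monotonicity fixes $\kappa$ as a continuous function of $Z$. It therefore also fixes the profile (16).

Regard $\Phi$ as a function of $Z$, and use $(1+\epsilon)w$ as a competitor. Its cost changes by $\frac\epsilon2\|w\|^2+O(\epsilon^2)$, and $Z$ changes by $\frac\epsilon{2g}\|w\|^2+O(\epsilon^2)$. So, for $\delta$ of either sign and locally uniformly in $Z$,
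$$\Phi(Z+\delta)\le\Phi(Z)+g\,\delta+O(\delta^2).$$
Applying this at both $Z$ and $Z+\delta$ gives $d\Phi/dZ=g$.

The right side of (15) can be written $\Psi_0(-g)+\Delta(\kappa)+g\mathcal Z$, with
$$\Delta(\kappa)=\frac43\kappa^3-2\kappa+\frac{2c_1\kappa^2}{2c_0+\sqrt{4c_0^2+c_1^2\kappa^2}} .$$
By (S9), $\Delta'=-2\kappa g'/g$. The differential of the right side of (15) is therefore
$$\big(I(-g)-2\kappa\big)\frac{dg}g+d(g\mathcal Z)=g\,d\mathcal Z .$$
Both sides of (15) vanish as $\kappa\to0$. This proves (15) and completes the proof of Result 2.

### S-G. Lower tail with a weak substrate

Take $c_1=1$, $c_0=e^{-M}$ and $z=e^L$, with $0\le L=O(M)$. Keeping the largest of the three terms of $D_z$,
$$\log D_z(k)=(L-k^2)_++(L-2M-k^2)_++\text{error}.$$
The error is at most $\log3+|\log k^2|$ for $|k|\le C\sqrt M$, and has a Gaussian bound beyond. Hence
$$I=\frac2{3\pi}\big[L^{3/2}+(L-2M)_+^{3/2}\big]+O(\sqrt M\log M).$$
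Now $\Psi_0=\int_{-\infty}^LI\,dL'$, and the range $L'<0$ contributes $O(1)$. Also $H=-L+\log I$, so $H=-\mu M$ corresponds to $L=\mu M+O(\log M)$. Inserting these into (14) gives (21).
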